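\documentclass[amsmath,amssymb,amsfonts,a4paper,aps,prd]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Horndeski cosmology: the complete list of models with a Noether point symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spatially flat Horndeski cosmologies with dust that admit a Noether point symmetry besides time translation. The four Horndeski functions are arbitrary analytic functions with non-degenerate kinetic terms, and neither the generator nor the boundary term is restricted by an ansatz. Up to explicit changes of variables, which may be complex, the answer consists of ten families. The scaling symmetries of earlier classifications cover only part of this list. One additional family depends on four free functions, and another on a free function of two variables. We also solve the corresponding problem with a dynamical lapse, in vacuum or with a barotropic fluid. For non-quadratic theories that are regular at zero field velocity, the dust classification reduces to three real families, and the symmetry algebra has dimension at most five. The two families that are not of scaling type are integrable by quadratures. Finally, we extend the known stability condition for de Sitter solutions to models with a time-dependent shift symmetry.
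\end{abstract}

\maketitle

\section{Introduction}

Inflation and the present accelerated expansion both suggest that gravity may involve more than the metric of general relativity. A scalar field is the simplest addition. It appears in string effective actions and in dimensional reduction, where it couples to curvature and has derivative self-interactions. The most general such theory with second-order field equations is that of Horndeski \cite{H,KYY}. It contains four free functions of two variables, so some principle is needed to single out models that can be analysed exactly.

Noether symmetry has long served this purpose \cite{CRRS}. One reduces the action to a point-like Lagrangian and asks which couplings allow a conserved charge. For Lagrangians quadratic in the velocities this is a problem about the geometry of minisuperspace \cite{PTBC}. Massaeli, Motaharfar and Sepangi \cite{MMS} applied the method to an action with Gauss--Bonnet, derivative-coupling, Galileon and k-essence terms. Using time-independent generators without a boundary term, they selected couplings of exponential or power-law type, found particular solutions, and derived a stability condition for de Sitter space.

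The full Horndeski action was treated by Capozziello, Dialektopoulos and Sushkov \cite{CDS}, with $G_3$ linear in $X$, and by Miranda, Capozziello and Vernieri \cite{MCV} without that restriction. The generators in both general classifications have the form
\begin{equation}\label{scal}
(\kappa t+t_0)\,\partial_t+A_0\,a\,\partial_a+B(\phi)\,\partial_\phi ,
\end{equation}
with constant $\kappa,t_0,A_0$. We call these scaling symmetries. Scale-covariant models were recently integrated in vacuum by Kotenko and Vernov \cite{KV}. A second line of work keeps the lapse as a variable, which can reveal further charges. This was done for a cubic Galileon model in \cite{DGP} and for the k-essence theories $f_1(\phi)R+f_2(\phi,X)$ in \cite{LDP}.

Our goal is to solve both problems for the whole Horndeski class, with a proof that no model is missed. We will see that (\ref{scal}) does not exhaust the symmetries, even for theories analytic at $X=0$. The idea is that time translations and rescalings of $a$ act on the symmetry algebra as two commuting linear maps. A theory with any non-trivial symmetry therefore has one whose dependence on $t$ and $a$ is known in advance.

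Section II presents the model. Section III derives the classification with dust (Theorem 1), with a dynamical lapse (Theorem 2) and for regular theories (Theorem 3), and then integrates two of the new families. Section IV concerns de Sitter solutions, and Section V concludes. We use $8\pi G=c=1$ and the signature $(-,+,+,+)$.

\section{The model and background equations}

With $X=-\frac12(\nabla\phi)^2$, the Horndeski Lagrangian is
\begin{align}
&G_2-G_3\Box\phi+G_4R+G_{4X}\left[(\Box\phi)^2-(\nabla\nabla\phi)^2\right]+G_5G^{\mu\nu}\nabla_\mu\nabla_\nu\phi\nonumber\\
&\qquad-\tfrac16G_{5X}\left[(\Box\phi)^3-3\Box\phi(\nabla\nabla\phi)^2+2(\nabla\nabla\phi)^3\right],
\end{align}
where $G_i=G_i(\phi,X)$. Take a flat FLRW metric with lapse $N$, and put $x=\ln a$, $H=\dot x/N$ and $u=\dot\phi/N$. We work on the branch $u>0$. After adding dust and integrating by parts,
\begin{equation}\label{L}
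L=Ne^{3x}F(\phi,u,H)-N\rho_0,\qquad F=\sum_{k=0}^{3}Z_k(\phi,u)H^k ,
\end{equation}
\begin{align}
Z_0&=G_2-u\hat G_{\phi}, & Z_1&=3(uG_3-\hat G)-6uG_{4\phi},\nonumber\\
Z_2&=6(u^2G_{4X}-G_4)-3u^2G_{5\phi}, & Z_3&=u^3G_{5X}.\label{Z}
\end{align}
Here $\hat G$ is a primitive with $\hat G_u=G_3$. Subscripts $t,x,\phi,X,u,H$, and later $r,s,w,N$, denote partial derivatives. A prime is the derivative of a function of one variable. Every choice of the $Z_k$ comes from a Horndeski theory, since (\ref{Z}) is inverted by integrating in turn
\begin{equation}\label{inv}
u^2G_{5u}=Z_3,\qquad 6u^2(G_4/u)_u=Z_2+3u^2G_{5\phi},\qquad 3u^2(\hat G/u)_u=Z_1+6uG_{4\phi},
\end{equation}
and setting $G_2=Z_0+u\hat G_\phi$. The beyond-Horndeski theories of \cite{GLPV} also reduce to (\ref{L}), so our results apply to them too.

Define
\begin{equation}
\mathcal E=HF_H+uF_u-F,\qquad \Sigma=\tfrac12(H\mathcal E_H+u\mathcal E_u),\qquad \Delta=F_{HH}F_{uu}-F_{uH}^2 .
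\end{equation}
The Friedmann equation is $E\equiv e^{3x}\mathcal E=-\rho_0$. The tensor and scalar kinetic coefficients of \cite{KYY} are $\mathcal G_T=-F_{HH}/6$ and $\mathcal G_S=-3u^2\mathcal G_T\Delta/\mathcal E_H^2$. We assume that neither vanishes identically. Thus
\begin{equation}\label{nd}
n\equiv\deg_HF\in\{2,3\},\qquad \Delta\not\equiv0 .
\end{equation}
All functions are analytic, and all statements are local, near a generic point.

Except in Section III\,D we set $N=1$. Then $t$ is the proper time of the dust, which is a physical clock \cite{BK}, and $\rho_0$ is an integration constant. It is often convenient to use $\phi$ as the parameter:
\begin{equation}
\mathcal L\equiv e^{3x}F\,dt=e^{3x}\ell(\phi,r,s)\,d\phi,\qquad r=\frac{dt}{d\phi}=\frac1u,\qquad s=\frac{dx}{d\phi}=\frac Hu .
\end{equation}
The function $\ell=F/u$ has degree $n$ in $s$. It satisfies $\ell_s=F_H$, $\ell_r=-\mathcal E$, $\ell_{rr}=2u\Sigma$ and $\ell_{rr}\ell_{ss}-\ell_{rs}^2=u^4\Delta$.

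We call two theories \emph{equivalent} if they are related by
\begin{equation}\label{eq}
t\to t+\tau(\phi),\qquad x\to x+\gamma(\phi),\qquad \phi\to h(\phi),\qquad
\mathcal L\to \mathrm{const}\cdot\mathcal L+d\big(e^{3x}\eta(\phi)\big),
\end{equation}
with $h'$ and the constant non-zero. These maps act affinely on $(r,s)$. They preserve the form (\ref{L}), the conditions (\ref{nd}) and the vector fields $\partial_t,\partial_x$, and they take symmetries to symmetries. Equivalent theories need not be physically identical.

\section{Noether symmetry approach}

Let $\chi=T\partial_t+A\partial_x+B\partial_\phi$, where $T,A,B$ depend on $(t,x,\phi)$. It is a Noether point symmetry if $\chi^{[1]}L+L\dot T$ is the total derivative of a function of $(t,x,\phi)$. The dust term contributes $-\rho_0\dot T$ and drops out. The condition is therefore
\begin{equation}\label{det}
3AF+BF_\phi+F_H\,DA+F_u\,DB-\mathcal E\,DT=e^{-3x}D\Omega,\qquad D=\partial_t+H\partial_x+u\partial_\phi ,
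\end{equation}
for some $\Omega(t,x,\phi)$. The conserved charge is $Q=e^{3x}(AF_H+BF_u-T\mathcal E)-\Omega$. Let $\mathfrak g$ be the algebra of germs of symmetries at a point. It always contains $\partial_t$, and we call a symmetry non-trivial if it is not a constant multiple of $\partial_t$.

\begin{lemma}
If there is a non-trivial symmetry, there is a non-trivial, possibly complex, symmetry of one of the forms
\begin{align}
\chi&=e^{\lambda t+\mu x}\left(\xi\partial_t+b\,\partial_x+\zeta\partial_\phi\right),\label{E}\\
\chi&=(c_1t+c_2x+\xi)\partial_t+b\,\partial_x+\zeta\partial_\phi,\qquad (c_1,c_2)\ne(0,0),\label{Lin}
\end{align}
where $\xi,b,\zeta$ depend only on $\phi$. In case (\ref{Lin}) put $\lambda=\mu=0$. Up to a constant, the boundary term is
\begin{equation}\label{Om}
\Omega=e^{\lambda t+(\mu+3)x}g(\phi)+k_0t+k_1x ,
\end{equation}
where $k_0=k_1=0$ except at the resonance $(\lambda,\mu)=(0,-3)$. Unless $b\equiv\zeta\equiv0$, an equivalence makes $g=0$.
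\end{lemma}

\emph{Proof.} Noether symmetries are point symmetries of the Euler--Lagrange equations, which can be solved for the accelerations because $\Delta\ne0$. A system of $q$ second-order equations in solved form has at most $q^2+4q+3$ independent point symmetries \cite{GG}. Hence $\mathfrak g$ is finite-dimensional.

If $(\chi,\Omega)$ solves (\ref{det}), then so do $([\partial_t,\chi],\Omega_t)$ and $([\partial_x,\chi],\Omega_x-3\Omega)$. These two maps commute, so they have a common eigenvector in the complexification of $\mathfrak g/\mathbb R\partial_t$:
\[
[\partial_t,\chi]=\lambda\chi+c_1\partial_t,\qquad [\partial_x,\chi]=\mu\chi+c_2\partial_t .
\]
Commutativity gives $\lambda c_2=\mu c_1$. If $(\lambda,\mu)\ne(0,0)$, adding a multiple of $\partial_t$ to $\chi$ removes $c_1$ and $c_2$. Integration then gives (\ref{E}). If $\lambda=\mu=0$, it gives (\ref{E}) or (\ref{Lin}).

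In both cases (\ref{det}) shows that $d\Omega$ is $e^{\lambda t+(\mu+3)x}$ times a one-form whose coefficients depend only on $\phi$. Since $d\Omega$ is closed, (\ref{Om}) follows. Adding $d(e^{3x}\eta)$ to $\mathcal L$ changes $g$ by $3b\eta+\zeta\eta'$, which proves the last claim. \hfill$\square$

\medskip
There are three cases to consider.

\subsection{Case $B\neq0$}

In (\ref{eq}) choose $\gamma'=-b/\zeta$, $\zeta\tau'+\xi=c_1\tau+c_2\gamma$ and $h'=e^{\lambda\tau+\mu\gamma}/\zeta$, with $c_1=c_2=0$ for (\ref{E}). This makes $\xi=b=0$ and $\zeta=1$. Then remove $g$.

For $\chi=e^{\lambda t+\mu x}\partial_\phi$, Eq. (\ref{det}) reads $F_\phi+(\lambda+\mu H)F_u=k_0+k_1H$. Its solution is
\begin{equation}\label{fw}
F=f(H,w)+\phi\,(k_0+k_1H),\qquad w=u-(\lambda+\mu H)\phi .
\end{equation}
Since $F$ is at most cubic in $H$, we have $(\partial_H-\mu\phi\,\partial_w)^4f=0$ for all $\phi$ in an interval. If $\mu=0$, then $f$ is a cubic in $H$ whose coefficients are arbitrary functions of $w$ (family 1). If $\mu\ne0$, every fourth derivative of $f$ vanishes, so $f$ is a polynomial of total degree at most three (family 2).

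For $\chi=(c_1t+c_2x)\partial_t+\partial_\phi$, the equation is $\ell_\phi+(c_1r+c_2s)\ell_r=0$. Hence
\begin{equation}
\ell=f\Big(s,\;e^{-c_1\phi}r-c_2s\int_0^\phi e^{-c_1\varphi}d\varphi\Big).
\end{equation}
If $c_2=0$, we scale $\chi$ and $\phi$ to get $c_1=1$ (family 3). Otherwise we scale to $c_2=1$, and the preceding argument shows that $f$ has total degree at most three (family 4).

\subsection{Case $B=0$, $T_x=0$}

For $B=0$, dividing (\ref{det}) by $u$ gives
\begin{equation}\label{detl}
3A\ell+\ell_r\bar DT+\ell_s\bar DA=e^{-3x}\bar D\Omega,\qquad \bar D=\partial_\phi+r\partial_t+s\partial_x .
\end{equation}
The right-hand side is $e^{\lambda t+\mu x}\Gamma$, where
\[
\Gamma=g'+g\,[\lambda r+(\mu+3)s]+k_0r+k_1s
\]
is affine in $(r,s)$. Below, $p(\phi,\sigma)$ denotes a polynomial in $\sigma$ of degree at most three, with coefficients depending on $\phi$.

\emph{(i) $T$ is constant.} Subtracting it leaves $\chi=e^{\lambda t+\mu x}b\,\partial_x$ with $b\not\equiv0$. The coefficient of $s^n$ in (\ref{detl}) gives $\mu=-3/n$. This is not resonant, so we can take $\Gamma=0$, and a shift of $x$ makes $b=1$. Then $3\ell+(\lambda r+\mu s)\ell_s=0$. Hence $F=Z(\phi,u)(H-H_0)^n$ with $H_0=n\lambda/3$ (family 5).

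\emph{(ii) $T_t\not\equiv0$.} Here $\mu=c_2=0$. Shifting $t$ and scaling $\chi$ gives $T=T_\lambda(t)$, where $T_\lambda=e^{\lambda t}/\lambda$ for $\lambda\neq0$ and $T_0=t$. Equation (\ref{detl}) becomes
\begin{equation}
3b\ell+r\ell_r+(b'+\lambda br)\ell_s=g'+g(\lambda r+3s).
\end{equation}
If $b\not\equiv0$, we remove $g$ and find $\ell=r^{-3b}p(\phi,s-\lambda br-b'\ln r)$ (family 6). If $b\equiv0$, then $g\not\equiv0$, since $\ell_r\equiv0$ would contradict (\ref{nd}). A shift of $x$ makes $g=1$, and $\ell=p(\phi,s)+\lambda r+3s\ln r$ (family 7).

\emph{(iii) $T=\xi(\phi)$ is not constant.} Here $\lambda=\mu=0$, and we redefine $\phi$ so that $T=\phi$. The equation is
\[
3b\ell+\ell_r+b'\ell_s=g'+3gs .
\]
If $b\not\equiv0$, we remove $g$ and find $\ell=e^{-3br}p(\phi,s-b'r)$ (family 8). If $b\equiv0$, then again $g\not\equiv0$. We make $g=1/3$ and find $\ell=p(\phi,s)+rs$ (family 9).

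\subsection{Case $B=0$, $T_x\neq0$}

After shifting $x$ and scaling $\chi$, there are two possibilities:
\begin{align*}
\chi&=e^{\lambda t+\mu x}(\partial_t+b\,\partial_x), & m&=\lambda r+\mu s, & \delta&=1,\\
\chi&=(c_1t+x)\partial_t+b\,\partial_x, & m&=c_1r+s, & \delta&=0 .
\end{align*}
Write $m=m_0r+m_1s$, where $m_1\ne0$. In both cases (\ref{detl}) is
\begin{equation}\label{V}
(3b+\mathcal V)\ell=\Gamma,\qquad \mathcal V=m\,\partial_r+(b'+\delta bm)\,\partial_s .
\end{equation}

Put $\ell=\sum_k\ell_k(\phi,r)s^k$. The coefficient of $s^{k+1}$ in (\ref{V}) expresses $\partial_r\ell_k$ as a linear combination of $\ell_{k+1}$, $r\partial_r\ell_{k+1}$, $\ell_{k+2}$, $r\ell_{k+2}$ and, for $k=0$, the constant $1$. By downward induction from $k=n$, each $\ell_k$ is a polynomial in $r$ of degree at most $n-k$. So $\ell$ is a polynomial of total degree $n$ in $(r,s)$.

If $b\equiv0$, then $m\ell_r=\Gamma$. This forces $\ell_r$ to be independent of $r$ and $s$, which contradicts (\ref{nd}). So $b\not\equiv0$, and we remove $g$. Define $\sigma=s-\delta br$ and $\nu=m_0+\delta m_1b$. Then
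\[
\mathcal Vm=\nu m+m_1b',\qquad \mathcal V\sigma=b',\qquad \partial(m,\sigma)/\partial(r,s)=\nu .
\]
If $\nu\equiv0$, then in the coordinates $(r,m)$ we have $\mathcal V=m\partial_r+m_1b'\partial_m$. This operator is nilpotent on cubics and preserves affine functions. So $3b+\mathcal V$ is invertible and $\ell$ is affine, again contradicting (\ref{nd}).

Thus $\nu\not\equiv0$. With $\hat m=m+m_1b'/\nu$ we have $\mathcal V=\nu\hat m\,\partial_{\hat m}+b'\partial_\sigma$. Expanding $\ell=\sum_j\hat m^jp_j(\phi,\sigma)$ and $\Gamma=\Gamma_0+\hat m\Gamma_1$ gives
\begin{equation}\label{pj}
(3b+j\nu)\,p_j+b'\,\partial_\sigma p_j=\Gamma_j ,
\end{equation}
where $\Gamma_j=0$ for $j\ge2$.

\emph{Away from resonance}, $\Gamma=0$. The leading coefficient of $p_j$ shows that $p_j\ne0$ requires $3b+j\nu=0$. This holds for at most one $j$, and not for $j=0$. For that $j$ we have $b'\partial_\sigma p_j=0$. Condition (\ref{nd}) requires $\partial_\sigma p_j\ne0$, so $b$ is constant and $j\le2$. With $H_1=-m_0/m_1$ and $H_2=\delta b$ we obtain
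\begin{equation}\label{ten}
\ell=(s-H_1r)^j\,p(\phi,s-H_2r)+kr,\qquad j=1,2,\qquad \deg p\le3-j ,
\end{equation}
so far with $k=0$ (family 10). The constants $H_1$ and $H_2$ are distinct because $\nu=m_1(H_2-H_1)$. The relation $3b+j\nu=0$ fixes the generator:
\begin{equation}\label{tengen}
\chi=\begin{cases}
\exp\Big[\dfrac{3H_2(x-H_1t)}{j(H_1-H_2)}\Big](\partial_t+H_2\partial_x), & H_2\ne0,\\[8pt]
(x-H_1t)\,\partial_t+\tfrac13jH_1\,\partial_x, & H_2=0 .
\end{cases}
\end{equation}

\emph{At resonance}, $m=-3s$ and $3b+j\nu=3b(1-j)$. Equation (\ref{pj}) shows that $p_j=0$ for $j\ge2$ and that $p_0$ is affine in $\sigma$.

If $b$ is constant, then $\Gamma_1=0$, $p_1$ is arbitrary and $p_0$ is a constant multiple of $\sigma$. Modulo $d(e^{3x})$, this is (\ref{ten}) with $j=1$, $H_1=0$ and an arbitrary constant $k$.

If $b'\not\equiv0$, then $p_1$ is affine in $\sigma$. Hence $\ell=p(\phi,s)+r[\alpha_0(\phi)+\alpha_1(\phi)s]$, and $\alpha_1\not\equiv0$ by (\ref{nd}). A shift of $x$ removes $\alpha_0$, and a redefinition of $\phi$ makes $\alpha_1=1$. This is family 9.

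\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}
\hline
 & Lagrangian & Generator\\ \hline
1 & $F=\sum_{k=0}^3f_k(u-\lambda\phi)H^k$ & $e^{\lambda t}\partial_\phi$\\
2 & $F=P(H,\,u-\lambda\phi-\mu\phi H)+\phi(k_0+k_1H)$, \ $\mu\ne0$ & $e^{\lambda t+\mu x}\partial_\phi$\\
3 & $\ell=\sum_{k=0}^3f_k(e^{-\phi}r)s^k$ & $t\partial_t+\partial_\phi$\\
4 & $\ell=P\big(s,\,e^{-c_1\phi}r-s\int_0^\phi e^{-c_1\varphi}d\varphi\big)$ & $(c_1t+x)\partial_t+\partial_\phi$\\
5 & $F=Z(\phi,u)(H-H_0)^n$, \ $n=2,3$ & $e^{-3(x-H_0t)/n}\partial_x$\\
6 & $\ell=r^{-3b}p(\phi,\,s-\lambda br-b'\ln r)$ & $T_\lambda\partial_t+e^{\lambda t}b\,\partial_x$\\
7 & $\ell=p(\phi,s)+\lambda r+3s\ln r$ & $T_\lambda\partial_t$\\
8 & $\ell=e^{-3br}p(\phi,\,s-b'r)$ & $\phi\partial_t+b\,\partial_x$\\
9 & $\ell=p(\phi,s)+rs$ & $\phi\partial_t$\\
10 & Eq. (\ref{ten}), with $k=0$ unless $(j,H_1)=(1,0)$ & Eq. (\ref{tengen})\\ \hline
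\end{tabular}
\end{center}
\caption{The ten families. The functions $f_k$, $Z$, $b(\phi)$ and the coefficients of $p$ are arbitrary. $P$ is a polynomial of total degree at most three with constant coefficients. The constants $k_0,k_1$ vanish unless $(\lambda,\mu)=(0,-3)$.}
\end{table}

This exhausts the generators of Lemma 1. Conversely, each row of Table I solves (\ref{det}). When the equivalence is complex, we transform the generator back and take its real and imaginary parts. Both solve (\ref{det}), which is linear with real coefficients, and at least one is non-trivial. When $\lambda$ and $\mu$ are real, the eigenvector can be chosen real. The normalizations above then require at most a sign change of $\chi$ or $\mathcal L$ and the reading of $r$ as $|r|$ in powers and logarithms. We have proved the following.

\begin{theorem}
A flat Horndeski cosmology with dust that satisfies (\ref{nd}) has a non-trivial Noether point symmetry if and only if it is equivalent, possibly over $\mathbb C$, to a member of one of the families in Table I. If the exponents $\lambda,\mu$ of Lemma 1 are real, the equivalence and the normal form are real.
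\end{theorem}

The Horndeski functions of each family follow from (\ref{inv}). The scaling symmetries (\ref{scal}) with $B\ne0$ give family 3 and family 1 with $\lambda=0$. The exponential and power-law couplings of \cite{MMS} belong to the latter.

A simple model outside the scaling class is the k-essence theory
\begin{equation}\label{kess}
G_4=\tfrac12,\qquad G_2=f\big(\sqrt{2X}-\lambda\phi\big),\qquad \lambda\ne0,\qquad f''>0 .
\end{equation}
It has $\mathcal G_T,\mathcal G_S>0$ and the conserved charge $a^3e^{\lambda t}f'$. To see that it has no non-trivial scaling symmetry, insert (\ref{scal}) into (\ref{det}). This gives $3A_0=\kappa$, $\Omega=\mathrm{const}$ and
\[
2\kappa f/f'+(B'-\kappa)u-\lambda B=0 .
\]
Differentiating in $\phi$ at fixed $u-\lambda\phi$ gives $B''u=\lambda\kappa$, so $\kappa=0$. Then $B'u=\lambda B$, so $B=0$.

\subsection{Case of a dynamical lapse}

We now keep $N$ in (\ref{L}) and first set $\rho_0=0$. As in \cite{DGP,LDP}, we leave aside time reparametrizations and look for generators
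\begin{equation}\label{lap}
\chi=A\partial_x+B\partial_\phi+CN\partial_N ,
\end{equation}
where $A,B,C$ and $\Omega$ depend on $(N,x,\phi)$. In the equivalences (\ref{eq}), the shift of $t$ is replaced by $N\to e^{\vartheta(\phi)}N$. We assume that the vacuum constraint $\mathcal E=0$ contains a point with $\Sigma\Delta\ne0$, and we work near that point.

The $\dot N$ terms of the symmetry condition give $A_NF_H+B_NF_u=e^{-3x}\Omega_N$. Differentiating in $H$ and $u$ and using $\Delta\neq0$, we find $A_N=B_N=\Omega_N=0$. What remains is (\ref{det}) with $DT$ replaced by $C$, and it implies $C_N=0$.

Since $\ell_{rr}=2u\Sigma\ne0$, we can eliminate $r$ through the constraint $\ell_r=0$. The result is a Lagrangian $e^{3x}\hat\ell(\phi,s)\,d\phi$ with $\hat\ell_{ss}=u^4\Delta/\ell_{rr}\ne0$. The term in $C$ vanishes on the constraint, so $A\partial_x+B\partial_\phi$ is a Noether symmetry of this Lagrangian. By \cite{GG}, such fields form a finite-dimensional space.

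Moreover, $(A,B)$ determines $C$. Otherwise there would be a solution with $A=B=0$ and $C\neq0$. Then $\mathcal E$ would be a linear form in $(u,H)$, so $2\Sigma=\mathcal E$, contrary to our assumption.

As in Lemma 1, if there is a non-zero symmetry, there is one of the form
\[
\chi=e^{\mu x}\big[b(\phi)\partial_x+\zeta(\phi)\partial_\phi+c(\phi)N\partial_N\big],\qquad (b,\zeta)\not\equiv(0,0).
\]
After removing $g$, its boundary term is $\Omega=k_1x$, with $k_1=0$ unless $\mu=-3$. If $\zeta\not\equiv0$, the functions $\gamma,\vartheta,h$ bring $\chi$ to $e^{\mu x}\partial_\phi$, and we recover (\ref{fw}) with $\lambda=k_0=0$. If $\zeta\equiv0$, the condition is
\begin{equation}
3b\ell+(b'+\mu bs)\ell_s+c\,r\ell_r=k_1s .
\end{equation}
For $c\equiv0$ this is case B(i) with $\lambda=0$. Otherwise write $c=1/\alpha(\phi)$. If $\mu\ne0$, a shift of $x$ makes $b=1$. Integration gives
\begin{align}
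\ell&=r^{-3\alpha}p(\phi,r^{-\mu\alpha}s)+k_1\alpha s\ln r, & \chi&=e^{\mu x}(\partial_x+\alpha^{-1}N\partial_N), & \mu&\ne0,\label{l1}\\
\ell&=r^{-3\alpha b}p(\phi,s-\alpha b'\ln r), & \chi&=b\,\partial_x+\alpha^{-1}N\partial_N, & \mu&=0.\label{l2}
\end{align}

\begin{theorem}
Under the above assumption, the vacuum Lagrangian has a non-zero symmetry (\ref{lap}) if and only if it is equivalent, possibly over $\mathbb C$, to a member of family 1 or 2 with $\lambda=k_0=0$, of family 5 with $H_0=0$, or of the families (\ref{l1}) and (\ref{l2}).
\end{theorem}

A barotropic fluid adds $-\rho_0Ne^{-3w_mx}$ to $L$. A generator is a symmetry for every $\rho_0$ exactly when it is a vacuum symmetry and $C=3w_mA$. Such generators form a subspace invariant under $[\partial_x,\cdot\,]$. The theories that admit one are therefore those of Theorem 2 whose listed generator satisfies $C=3w_mA$ in the frame of the fluid.

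For example, let $\nu\neq\frac12,1$ be a constant. The braiding model
\[
F=-3H^2+z_1(\phi)u^\nu H+z_0(\phi)u^{2\nu}
\]
belongs to (\ref{l1}) for arbitrary $z_0$ and $z_1$, with $\alpha=(2\nu-1)/3$ and $\mu=3(1-\nu)/(2\nu-1)$. The symmetry survives a fluid with $w_m=1/(2\nu-1)$. For $z_1=0$ it is the generator found in \cite{LDP} for $G_2=X^\nu$.

\subsection{Theories regular at $X=0$}

We return to $N=1$ and dust. Call $F$ \emph{regular} if it is analytic at $u=0$, is even under $(u,H)\to(-u,-H)$, and has $Z_2(\phi,0)\ne0$. This covers all $G_i$ analytic at $X=0$ with $G_4(\phi,0)\ne0$, together with any Gauss--Bonnet coupling. In particular, it covers the action of \cite{MMS} for positive integer exponents. We assume that $F$ is not a quadratic polynomial in $(u,H)$; the quadratic case is included in Theorem 1. We can now find the whole algebra $\mathfrak g$, using only real transformations.

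By analyticity, (\ref{det}) holds for both signs of $u$. Its even and odd parts are
\begin{align}
3AF+BF_\phi+(A_xH+A_\phi u)F_H+(B_xH+B_\phi u)F_u-T_t\,\mathcal E&=e^{-3x}\Omega_t,\label{ev}\\
A_tF_H+B_tF_u-(T_xH+T_\phi u)\,\mathcal E&=e^{-3x}(\Omega_xH+\Omega_\phi u).\label{od}
\end{align}
The coefficient of $H^n$ in $\mathcal E$ is $(n-1)Z_n+uZ_{nu}$. Its Taylor series in $u$ shows that it is not zero. The $H^{n+1}$ terms of (\ref{od}) and (\ref{ev}) therefore give $T_x=0$ and $B_xZ_{nu}=0$.

Suppose $B_x\not\equiv0$. Then $n=2$, because $Z_3$ is odd in $u$, and $Z_2=Z_2(\phi)$. The $H^2$ and $H^1$ terms of (\ref{ev}) give $Z_1\propto u$ and $Z_{0u}\propto u$. So $F$ is quadratic, which we excluded. Hence $B_x=0$. The $H^n$ term of (\ref{od}) is
\begin{equation}\label{top}
(B_t-T_\phi u^2)Z_{nu}=(n-1)\,T_\phi\,u\,Z_n .
\end{equation}

\emph{(i) Symmetries with $B_t\equiv0$.} Equation (\ref{top}) gives $T_\phi=0$. Suppose $A_t\not\equiv0$. By (\ref{od}), $F_H$ is then linear in $(u,H)$, so $Z_0$ must contain a term $z(\phi)u^j$ with $j\ge4$. Differentiating the coefficients of $u^j$ and of $H^2$ in (\ref{ev}) with respect to $t$ gives
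\[
3A_t=(j-1)T_{tt},\qquad 3A_t+2A_{tx}=T_{tt}.
\]
The first relation implies $A_{tx}=0$, and the two together imply $A_t=0$, a contradiction. So $A_t=0$, and (\ref{od}) gives $\Omega=\Omega(t)$. The $t$ derivative of (\ref{ev}) then gives $T=\kappa t+t_0$.

Shift $x$ so that $Z_2(\phi,0)$ is constant. The $H^2$ term of (\ref{ev}) at $u=0$ is $3A+2A_x=\kappa$, so
\[
A=\kappa/3+A_1(\phi)e^{-3x/2}.
\]
The terms of (\ref{ev}) proportional to $1$, $e^{-3x/2}$ and $e^{-3x}$ vanish separately. In particular, $\Omega$ is constant.

If $A_1=\pm e^{-3\gamma/2}$ is non-zero, its terms give $2F=(H+\gamma'u)F_H$. Hence
\begin{equation}\label{J}
F=Z(\phi,u)\,(H+\gamma'u)^2 ,
\end{equation}
and $F$ determines $A_1$ up to a constant factor.

The remaining terms require, for each monomial $z(\phi)u^jH^i$ of $F$,
\begin{equation}\label{mono}
Bz'+jB'z+\kappa(2-i-j)z=0 .
\end{equation}
Some monomial has $i+j\ge4$, and hence $j\ge1$. For it, (\ref{mono}) shows that $B\equiv0$ implies $\kappa=0$. It also shows that $B$ is determined by $\kappa$ and by its value at one point. If $B\not\equiv0$, the transformation of Section III\,A gives $\chi=\kappa t\partial_t+\partial_\phi$, and
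\begin{equation}\label{S}
F=e^{-\kappa\phi}f(e^{\kappa\phi}u,\,e^{\kappa\phi}H).
\end{equation}
Counting $t_0$, $A_1$, $\kappa$ and $B$, there are at most four independent symmetries with $B_t\equiv0$.

\emph{(ii) A symmetry with $B_t\not\equiv0$.} Equation (\ref{top}) gives $Z_n=M(\phi)(1-\varkappa u^2)^{(1-n)/2}$, where $\varkappa=T_\phi/B_t$. This is even in $u$, so $n=2$. Also, $\varkappa$ depends only on $\phi$, since $Z_2$ does not depend on $t$ or $x$. If $\varkappa\equiv0$, the $H^1$ and $H^0$ terms of (\ref{od}) make $F$ quadratic. So we may redefine $\phi$ to get $\varkappa=\epsilon=\pm1$. Put
\begin{equation}
J=\sqrt{1-\epsilon u^2},\qquad \theta=\int_0^u\frac{dv}{1-\epsilon v^2}.
\end{equation}
The $H^1$ and $H^0$ terms of (\ref{od}) are
\[
2A_tM/J+B_tJ^2Z_{1u}=e^{-3x}\Omega_x,\qquad A_tZ_1+B_t(J^2Z_{0u}+\epsilon uZ_0)=e^{-3x}\Omega_\phi u .
\]
The first shows that $Z_1$ is a combination of $u/J$ and $\theta$ with coefficients depending on $\phi$. A shift of $x$ removes the $u/J$ term, and then $A_t=0$. Solving the second equation gives
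\[
F=MH^2/J+\beta H\theta+W-UJ ,
\]
where $M,\beta,W,U$ are functions of $\phi$.

The functions $1,J,1/J,1/J^3$ are linearly independent, and so are $\theta,u/J,u/J^2$. For this $F$ and \emph{any} generator with $T_x=B_x=0$, Eqs. (\ref{ev}) and (\ref{od}) are therefore equivalent to
\begin{gather}
T_\phi=\epsilon B_t,\qquad T_t=B_\phi,\qquad A_t=A_\phi=0,\qquad (3A+2A_x-T_t)M+BM'=0,\label{d1}\\
(3A+A_x)\beta+B\beta'=0,\qquad (3A+T_t)U+BU'=0,\label{d2}\\
\Omega_x=e^{3x}\beta B_t,\qquad \Omega_\phi=\epsilon e^{3x}WB_t,\qquad \Omega_t=e^{3x}\big[(3A+T_t)W+BW'\big].\label{d3}
\end{gather}
Apply them to the generator with $B_t\not\equiv0$. The $t$ derivative of the last equation of (\ref{d1}) gives $B_t=\psi(t)M$. The $t$ derivatives of (\ref{d2}) show that $\beta$ and $\Lambda\equiv UM$ are constant. The condition $\Omega_{x\phi}=\Omega_{\phi x}$ gives $W=\epsilon\beta M'/3M$. Finally, $B_{\phi\phi}=\epsilon B_{tt}$ gives $M''/M=\epsilon\ddot\psi/\psi$, which must be a constant $K$. Thus
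\begin{equation}\label{D}
F=\frac{MH^2}{J}+\beta\Big(H\theta+\frac{\epsilon M'}{3M}\Big)-\frac{\Lambda J}{M},\qquad M''=KM .
\end{equation}

Conversely, for (\ref{D}) the solutions of (\ref{d1})--(\ref{d3}) with $A=0$ are
\begin{equation}\label{Dgen}
B=\psi(t)M,\quad T_t=\psi M',\quad T_\phi=\epsilon\dot\psi M,\quad \Omega=\tfrac13\beta e^{3x}\dot\psi M,\qquad \ddot\psi=\epsilon K\psi .
\end{equation}
Including the additive constant in $T$, they span three dimensions.

In general, (\ref{d1}) gives $A=A_0+A_1e^{-3x/2}$ with constant $A_0,A_1$. Equation (\ref{d2}) then forces $A=0$ unless $\beta=\Lambda=0$. In that case $A_1$ is free, and (\ref{d1}) says that $T\partial_t+B\partial_\phi$ rescales the metric $M^{-2}(dt^2-\epsilon\,d\phi^2)$ at the rate $6A_0$. Up to sign, the curvature of this metric is the constant
\[
\mathcal K=M'^2-KM^2 .
\]
So $A_0\ne0$ requires $\mathcal K=0$, that is, $M\propto e^{k\phi}$ for a constant $k$. Such a generator then exists: take $B=-3A_0/k$ and $T=0$ if $k\ne0$, and take $B=3A_0\phi$ and $T=3A_0t$ if $k=0$. We have proved the following.

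\begin{theorem}
A regular, non-quadratic flat Horndeski cosmology with dust has a non-trivial Noether point symmetry if and only if a real transformation $x\to x+\gamma(\phi)$, $\phi\to h(\phi)$ brings it to one of three forms: the scaling form (\ref{S}), the form $F=Z(\phi,u)H^2$, or the form (\ref{D}).

Outside (\ref{D}), $\dim\mathfrak g\le4$. For (\ref{D}), $\dim\mathfrak g=3$ if $(\beta,\Lambda)\ne(0,0)$. If $\beta=\Lambda=0$, then $\dim\mathfrak g=5$ when $M\propto e^{k\phi}$, and $\dim\mathfrak g=4$ otherwise.
\end{theorem}

The Lagrangian (\ref{D}) is of the DBI Galileon type known from brane constructions \cite{dRT,GHT}. For $\beta=0$ and $M<0$, it is Einstein gravity with a cosmological constant for the disformal metric $9M^{-2}(g_{\mu\nu}+\epsilon\,\partial_\mu\phi\,\partial_\nu\phi)$, whose scale factor is $e^x$, while the dust couples to $g_{\mu\nu}$ (compare \cite{ZKM}). Its symmetries mix the dust time with the scalar field. When $K\neq0$ and $(\beta,\Lambda)\ne(0,0)$, every non-trivial symmetry has $B_t\not\equiv0$. Such a theory has a three-dimensional algebra and no non-trivial generator of the form (\ref{scal}).

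\subsection{Exact solutions}

In this subsection $a=e^x$ refers to the normal form.

For $F=Z(\phi,u)H^2$, the conserved quantities are $Q=2a^{3/2}ZH$ and $E=a^3H^2(uZ)_u$. For $Q\ne0$ the general solution is
\begin{equation}
(uZ)_u=\frac{4E}{Q^2}Z^2,\qquad t=\int\frac{d\phi}{u(\phi)},\qquad a^{3/2}=\frac{3Q}{4}\int\frac{dt}{Z},
\end{equation}
where the first relation determines $u(\phi)$.

This family already occurs within the action of \cite{MMS}. In the notation of that paper, take the Galileon exponent to be $1$ and the k-essence exponent to be $2$. For arbitrary $f(\phi)>0$ and $\xi_2(\phi)$, set
\begin{equation}
V=\xi_1'=0,\qquad \omega=-\frac{3f'^2}{2f},\qquad \xi_3=-\frac{3\xi_2f'}{2f},\qquad \xi_4=\frac{3\xi_2f'^2}{2f^2}-\frac23\xi_3' .
\end{equation}
Their point-like Lagrangian then has
\[
F=-3\Big(f+\frac12\xi_2u^2\Big)\Big(H+\frac{f'u}{2f}\Big)^2 ,
\]
which is of the form (\ref{J}). In their variables the symmetry is $a^{-1/2}f^{-3/4}\partial_a$, and it is not among the solutions obtained there.

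For (\ref{D}), put $y=MH/J$ and $Y=y^2+\Lambda$, and define
\begin{equation}
\Pi\equiv Ma^3F_u=\frac{a^3(\epsilon uY+\beta y)}{J},\qquad
\Psi\equiv ME+\tfrac13\epsilon\beta M'a^3=\frac{a^3(Y+\beta uy)}{J}.
\end{equation}
These satisfy
\[
\Psi^2-\epsilon\Pi^2=a^6(Y^2-\epsilon\beta^2y^2),\qquad \Pi-\epsilon u\Psi=\beta Ma^3H .
\]
The charge of (\ref{Dgen}) is $\psi\Pi-TE-\frac13\beta\dot\psi Ma^3$. Choosing $\psi=1$ and $\dot\psi=0$ at a given instant, its conservation gives
\[
\dot\Pi=M'E+\tfrac13\epsilon\beta KMa^3 .
\]
Therefore $\dot\Psi=u\dot\Pi+\epsilon\beta M'a^3H$, and
\[
\frac{d}{dt}\big(\Psi^2-\epsilon\Pi^2\big)=2\epsilon\beta a^3H\big(M'\Psi-M\dot\Pi\big)=\tfrac23\beta^2\mathcal K\,a^6H .
\]
This integrates to a closed Friedmann equation,
\begin{equation}\label{Fr}
(y^2+\Lambda)^2-\epsilon\beta^2y^2=\frac{\beta^2\mathcal K}{9}+\frac{I}{a^6},\qquad I=\mathrm{const}.
\end{equation}
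Here $y$ is the Hubble rate with respect to the time $\int J\,dt/M$, so $a$ follows from one quadrature in that time. For $\beta=0$, Eq. (\ref{Fr}) has the $\Lambda$CDM form.

The integral $I$ does not depend explicitly on $t$. It is independent of $E$, because $E$ depends on $u$ at fixed $(a,\phi,y)$ while $I$ does not. By Liouville's theorem, the whole system is integrable by quadratures for any dust density.

\section{Stability of de Sitter solutions}

Consider the real members of families 1 and 2 with $k_0=k_1=0$, so that $F=f(H,w)$ with $w$ as in (\ref{fw}). Define $\mathcal U=Hf_H+wf_w-f$. The two conserved quantities are
\[
Q=e^{\lambda t+(3+\mu)x}f_w,\qquad E=e^{3x}(\mathcal U+\lambda\phi f_w).
\]
The first implies $d(e^{3x}\phi f_w)/dt=e^{3x}wf_w$. Together they give an exact planar system,
\begin{equation}\label{pl}
\frac{df_w}{dt}=-\big[\lambda+(3+\mu)H\big]f_w,\qquad \frac{d\,\mathcal U}{dt}=-3H\mathcal U-\lambda wf_w .
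\end{equation}

Let $(w_*,H_*)$ be a solution of $f_w=\mathcal U=0$ with $H_*\Delta\ne0$. It describes a vacuum de Sitter expansion of $e^x$. Since $\partial(f_w,\mathcal U)/\partial(w,H)=H\Delta$, the functions $f_w$ and $\mathcal U$ are coordinates near this point. The linearization of (\ref{pl}) is triangular, with eigenvalues $-[\lambda+(3+\mu)H_*]$ and $-3H_*$. Hence the point is exponentially stable under nonlinear homogeneous and isotropic perturbations, including the addition of dust, if and only if
\begin{equation}\label{stab}
H_*>0\qquad\text{and}\qquad \lambda+(3+\mu)H_*>0 .
\end{equation}
As usual, this applies while the solution stays in the domain of $F$.

The exponential models of \cite{MMS} have $F=e^{q\phi}\hat F(u,H)$. The shift $x\to x+q\phi/3$ takes them to family 1 with $\lambda=0$, and $H_*=H_{dS}+q\Phi_{dS}/3$. So (\ref{stab}) reduces to their condition $3H_{dS}+q\Phi_{dS}>0$, and for $q=0$ to the known attractor of shift-symmetric theories \cite{GM}. The second inequality is the extra requirement that arises when the shift depends on $t$ or $a$.

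\section{Concluding remarks}

We have found necessary and sufficient conditions for a flat Horndeski cosmology to have a Noether point symmetry, both in dust time and with a dynamical lapse. The scaling models of \cite{MMS,CDS,MCV} form a proper part of the answer. The k-essence model (\ref{kess}) and the DBI models (\ref{D}) with $K\neq0$ and $(\beta,\Lambda)\neq(0,0)$ have symmetries although they admit no non-trivial scaling generator. For regular non-quadratic theories in dust time, we obtained the full symmetry algebra and the sharp bound $\dim\mathfrak g\le5$. We also showed that both families beyond the scaling one are integrable by quadratures.

The results are local, and they concern symmetries of the reduced action, which need not extend to the field theory. The families in Table I overlap. We have not sorted the complex normal forms into real ones, except in the setting of Theorem 3. Degenerate theories, spatial curvature and charges that do not come from point transformations lie outside our assumptions. The viability of the new models under inhomogeneous perturbations remains to be studied.

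\end{document}
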